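\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\dSet}{\mathrm{dSet}}
\newcommand{\dS}{\mathrm{d}\mathcal{S}}
\newcommand{\Sp}{\mathcal{S}\mathrm{p}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
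\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\red}{\widetilde{\Sigma}^{\infty}}

\title{Homology of dendroidal sets with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ba\v{s}i\'c and Nikolaus proved that the homology of a dendroidal set $X$ is the homology of a spectrum $\calK(X)$. We extend their chain complex and their theorem to arbitrary coefficient systems, using a fibrewise version of $\calK(X)$. We also prove a converse: a generalized homology or cohomology theory of dendroidal sets over a base comes from a coefficient system if and only if it inverts degeneracies. It follows that the dendroidal chain complex computes the Quillen cohomology of $\infty$-operads. As applications we obtain Hurewicz and Whitehead theorems for operadic equivalences, and we show that an $\infty$-operad of cohomological dimension at most $n$ has a normal model of dimension at most $n$ when $n\geq 4$. The bound $4$ is optimal.
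\end{abstract}

\section{Introduction}

The chain complex of a simplicial set can be formed with several kinds of coefficients. With constant coefficients it computes the homology of the suspension spectrum. With local coefficients it computes the homology of a parametrized spectrum, and together with the fundamental groupoid it detects weak equivalences. If the coefficients are only required to be invariant under degeneracies and inner faces, one obtains the Baues--Wirsching cohomology of categories \cite{BW}, which is the Quillen cohomology of $\infty$-categories \cite{HNP}.

Dendroidal sets, due to Moerdijk and Weiss \cite{MW}, are presheaves on a category $\Omega$ of trees. By work of Cisinski and Moerdijk they model $\infty$-operads (\cite{CM11}, \cite{CM13}). Every dendroidal set $X$ has an associated connective spectrum $\calK(X)$ (\cite{BN14}, \cite{Nik}). In \cite{BN15}, Ba\v{s}i\'c and Nikolaus constructed a chain complex generated by the dendrices of $X$. Their main theorem is the dendroidal form of the first statement above: for every abelian group $A$,
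\begin{equation}\label{BN}
H_*(X;A)\cong H_*(\calK(X);A)\qquad\text{and}\qquad H^*(X;A)\cong H^*(\calK(X);A).
\end{equation}
These groups only see the stable homotopy type. For instance they vanish for the associative operad, the commutative operad and the empty operad alike.

In this paper we allow the group $A$ to vary with the dendrex. Let $B$ be a dendroidal set, or more generally a dendroidal space, and let $\Omega/B$ be its category of dendrices. A \emph{coefficient system} is any contravariant functor $N$, or covariant functor $M$, on $\Omega/B$. For systems of abelian groups and a dendroidal set $X$ over $B$, the formulas of \cite{BN15} give groups $H_*(X;N)$ and $H^*(X;M)$. On the side of spectra we consider the diagram
\[
\calK_B(X)\colon\Omega/B\to\Sp,\qquad (\Omega[T]\to B)\mapsto\calK(X\times_B\Omega[T]),
\]
whose colimit is $\calK(X)$. Our main result consists of the following two theorems (Theorems \ref{main} and \ref{classification}). For constant coefficients the first one is \eqref{BN}.

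\begin{introthm}
For all coefficient systems $N$ and $M$ of abelian groups there are natural isomorphisms
\[
H_n(X;N)\cong\pi_n\big(N\otimes_{\Omega/B}\calK_B(X)\big),\qquad
H^n(X;M)\cong\pi_{-n}\,\map\big(\calK_B(X),M\big).
\]
\end{introthm}

The right hand sides make sense for systems of spectra. They are then homology and cohomology theories over $B$, meaning that they take colimits in $X$ to colimits, respectively limits, of spectra.

\begin{introthm}
A homology or cohomology theory over $B$ comes from a coefficient system of spectra if and only if it inverts degeneracies. In that case it comes from a unique system which inverts degeneracies. The theory inverts a horn inclusion $\Lambda^a[T]\to\Omega[T]$ over $B$ if and only if this system inverts the face $\partial_aT\to T$.
\end{introthm}

Call a coefficient system \emph{natural} if it inverts degeneracies and inner faces. Over an inner Kan dendroidal set, the natural systems give exactly the theories which are invariant under operadic equivalences (Theorem \ref{quillen}). So the dendroidal cochain complex computes Quillen cohomology. Ba\v{s}i\'c and Nikolaus deduced from \eqref{BN} that homology detects stable equivalences. With natural systems one can detect operadic equivalences (Corollary \ref{whitehead}).

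\begin{introthm}
A map $X\to Y$ with inner Kan target is an operadic equivalence if and only if it is essentially surjective, induces equivalences on the fundamental groupoids of all operation spaces, and induces isomorphisms in homology for all natural systems of abelian groups on $Y$.
\end{introthm}

Finally, the chain complex controls the size of dendroidal models. Let $\cd(Y)$ be the cohomological dimension of $Y$ with respect to natural systems of abelian groups. Let $\gd(Y)$ be the least dimension of a normal dendroidal set which is operadically equivalent to $Y$. Then $\cd(Y)\leq\gd(Y)$, and Section \ref{sec:dim} proves the following.

\begin{introthm}
Let $n\geq1$. The implication $\cd(Y)\leq n\Rightarrow\gd(Y)\leq n$ holds for all inner Kan dendroidal sets $Y$ if and only if $n\geq4$. For $n=3$ it fails for the nerve of a finite poset.
\end{introthm}

Apart from \cite{BN15}, the closest earlier work concerns cotangent complexes. Harpaz, Nuiten and Prasma \cite{HNP} identified spectrum objects over an $\infty$-category with diagrams of spectra on its twisted arrow category, and they obtained the Whitehead criterion of Theorem C for $\infty$-categories. Hoang \cite{Hoa} extended the identification to simplicial operads and computed the cotangent complex; see \cite{HH} for dg operads. Thus an equivalence of the kind stated in Theorem \ref{quillen} is known. What we add in that case is the explicit complex, valid for every dendroidal model. Theorem B itself needs no Segal condition on the base or on the theory, and it treats each horn separately. It is an analogue of the duality between cellular sheaves and cosheaves (\cite{Cur}, \cite{Aok}), although the faces of a tree do not in general form a regular cell complex. Hoffbeck and Moerdijk \cite{HoM} defined a different homology of $\infty$-operads, based on the bar construction. It also arises from a natural system (Example \ref{examples}). The positive half of Theorem D follows the method of Wall \cite{Wal}.

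\paragraph{Organization} Section 2 collects the results we use. In Section 3 we match the signs of \cite{BN15} with attaching maps of spheres, and in Section 4 we define the chain complexes. Sections 5 and 6 contain the two halves of the main result. Section 7 treats Quillen cohomology and the Hurewicz theorem, and Section 8 treats dimensions. A combinatorial statement needed in Section 6 is proved in Section 9.

\section{Preliminaries on dendroidal sets and spaces}

We keep the notation of \cite{BN15}; a general reference is \cite{HeM}. Thus $|T|$ is the number of vertices of a tree $T$, the corolla with $k$ leaves is $C_k$, and $\eta$ is represented by the tree without vertices. The representable dendroidal set $\Omega[T]$ contains the boundary $\partial\Omega[T]$, the horns $\Lambda^a[T]$ and the Segal core $\Sc[T]$, which is the union of the edges and corollas of $T$. Simplicial sets are regarded as dendroidal sets over $\eta$, and $J$ is the nerve of the contractible groupoid on two objects.

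A \emph{degeneracy} is a composite of elementary degeneracies and isomorphisms. A \emph{face} of $T$ is a representable subobject of $\Omega[T]$, possibly $T$ itself. The faces with $|T|-1$ vertices are the elementary faces $\partial_aT$, and these are inner, top or bottom. Every morphism of $\Omega$ is a degeneracy followed by the inclusion of a unique face, its image.

The \emph{dimension} of a dendroidal set $X$ is the supremum of $|T|$ over its non-degenerate dendrices $x\in X_T$. We write $G_x\subseteq\Aut(T)$ for the stabilizer of a dendrex $x$. So $X$ is normal if and only if all $G_x$ are trivial. A \emph{normalization} of $X$ is a trivial fibration $\tilde X\to X$ with $\tilde X$ normal.

Limits, colimits and coends of spaces and spectra are meant in the $\infty$-categorical sense. We write $\otimes$ for the smash product and $\map$ for mapping spectra, and we identify abelian groups with Eilenberg--MacLane spectra. Given a functor $h$ with values in a stable $\infty$-category and a map $A\to X$, we write $h(X,A)$ for the cofibre of the induced map if $h$ is covariant, and for its fibre if $h$ is contravariant.

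Let $\dS$ be the $\infty$-category of \emph{dendroidal spaces}, i.e.\ presheaves of spaces on $\Omega$. The inclusion $\dSet\subset\dS$ preserves limits, coproducts, filtered colimits and pushouts along monomorphisms. For $B\in\dS$ let $\Omega/B$ be the $\infty$-category of dendrices $b\colon\Omega[T]\to B$. Then $\dS_{/B}$ is the $\infty$-category of presheaves on $\Omega/B$.

\begin{lemma}\label{skeleta}
Let $X$ be a dendroidal set. In $\dS$, the skeleton $\sk_nX$ is obtained from $\sk_{n-1}X$ by a pushout along
\[
\coprod_x\partial\Omega[T]_{hG_x}\to\coprod_x\Omega[T]_{hG_x},
\]
where $x\in X_T$ runs through the isomorphism classes of non-degenerate dendrices with $|T|=n$.
\end{lemma}

\begin{proof}
The complement of $\partial\Omega[T]_S$ in $\Omega[T]_S$ is the set $D(S,T)$ of degeneracies $S\to T$, on which $\Aut(T)$ acts freely. Every dendrex is a degeneracy of a non-degenerate one, uniquely up to isomorphism. So the complement of $(\sk_{n-1}X)_S$ in $(\sk_nX)_S$ is $\coprod_xD(S,T)/G_x$, and these orbit sets are homotopy orbits.
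\end{proof}

\begin{thm}[\cite{CM11}, \cite{CM13}; see also {\cite[Chapters 9 and 12]{HeM}}]\label{CM}\leavevmode
\begin{enumerate}[(i)]
\item The operadic model structure on $\dSet$ has the normal monomorphisms as cofibrations and the inner Kan dendroidal sets as fibrant objects. The inner horn inclusions and $\eta\to J$ are trivial cofibrations, and a map with inner Kan target is a fibration if it has the right lifting property for them. The slice over $\eta$ is the Joyal model structure.
\item The underlying $\infty$-category is the full subcategory $\Op\subset\dS$ of objects which are local for the inner horn inclusions and for $J\to\eta$. The reflection $L\colon\dS\to\Op$ sends a normal dendroidal set to the $\infty$-operad that it presents.
\item Consider a class of normal monomorphisms which is closed under pushouts, transfinite compositions and retracts, and which contains $v$ whenever it contains $u$ and $vu$. It contains all inner horn inclusions if and only if it contains all maps $\Sc[T]\to\Omega[T]$.
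\end{enumerate}
\end{thm}

For $Q\in\Op$, the space $Q_\eta$ is the $\infty$-groupoid of colours, and the \emph{operation spaces} are the fibres of $Q_{C_k}\to Q_\eta^{k+1}$. A map in $\Op$ is an equivalence if and only if it is essentially surjective and an equivalence on all operation spaces.

A trivial fibration $X'\to X$ of dendroidal sets is the colimit in $\dS$ of its pullbacks to the dendrices of $X$. These are trivial fibrations between normal objects. Hence $L$ inverts all trivial fibrations, and $LX$ is the $\infty$-operad presented by $X$ even if $X$ is not normal. When we speak of operation spaces or essential surjectivity for dendroidal sets, we always apply $L$ first.

\begin{thm}[\cite{BN14}, \cite{Nik}]\label{K}
The associated spectrum is a colimit preserving functor $\calK\colon\Op\to\Sp$ with $\calK(\eta)=\bS$. The composite $\calK\circ L$ inverts all horn inclusions and, for every tree $T$, the inclusion $\coprod\eta\to\Omega[T]$ of the leaves. In $\pi_0\calK(\Omega[C_k])$ the class of the root is the sum of the classes of the leaves.
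\end{thm}

We also write $\calK$ for $\calK\circ L\colon\dS\to\Sp$. This functor inverts degeneracies, since they are bijective on leaves.

\section{Orientations and signs}

Let $\ori(T)$ be the top exterior power of the free abelian group on the vertices of $T$. An elementary face $\partial_aT$ arises by deleting one vertex $w$. For a top or bottom face, $w$ is the vertex which is chopped off. For an inner face, $w$ is the upper end of the contracted edge, and the merged vertex is identified with the lower end. The root of a corolla counts as a top face and its leaves count as bottom faces. Define an isomorphism $\epsilon_a\colon\ori(T)\to\ori(\partial_aT)$ by
\[
\epsilon_a(w\wedge\omega)=\begin{cases}-\omega&\text{for a top face,}\\ \phantom{-}\omega&\text{otherwise.}\end{cases}
\]
A planar structure orders the vertices and so picks a generator of $\ori(T)$. In these generators the $\epsilon_a$ are the signs of \cite[Section 3]{BN15}, which go back to \cite{GLW}. In particular the normalized complex $\Ch(\Omega[T])$ of \cite{BN15} is the sum of the groups $\ori(U)$ over the faces $U$ of $T$, with differential $\sum_a\epsilon_a$.

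Put $\bS^T=\calK(\Omega[T],\partial\Omega[T])$. The boundary $\partial\Omega[T]$ is obtained from $\Lambda^a[T]$ by attaching $\Omega[\partial_aT]$ along its boundary. So the triple $(\Omega[T],\partial\Omega[T],\Lambda^a[T])$ has a connecting map $\delta_a\colon\bS^T\to\Sigma\bS^{\partial_aT}$.

\begin{lemma}\label{signs}
The maps $\delta_a$ are equivalences, and $\bS^T$ is a sphere of dimension $|T|$. There are isomorphisms $\ori(T)\cong\pi_{|T|}\bS^T$, natural for isomorphisms of trees, under which $\delta_a$ induces $\epsilon_a$. Thus $\Ch(\Omega[T])$ is the cellular chain complex of $\calK(\Omega[T])$.
\end{lemma}

\begin{proof}
The first sentence holds because $\calK$ inverts horn inclusions and $\calK(\eta)=\bS$. Hence the skeleta of $\Omega[T]$ give $\calK(\Omega[T])$ a cell structure with one cell for each face.

We construct the isomorphisms by induction on $n=|T|$, starting with the identity of $\Z$. Let $n\geq1$. Below degree $n$ the cellular complex is already identified with $\Ch(\Omega[T])$. As $\calK(\Omega[T])$ is a sum of copies of $\bS$, the top cellular differential maps $\pi_n\bS^T$ isomorphically onto a group $Z$, which is the group of $(n-1)$-cycles if $n\geq2$ and the kernel of the map to $\pi_0\calK(\Omega[T])$ if $n=1$. The map $\sum_a\epsilon_a$ also lands in $Z$, by $d^2=0$ \cite[Proposition 4.4]{BN15} or by the last sentence of Theorem \ref{K}. It sends a generator of $\ori(T)$ to a vector with entries $\pm1$, and such a vector must generate the cyclic group $Z$. The composite $\ori(T)\cong Z\cong\pi_n\bS^T$ has the required properties.
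\end{proof}

\section{The chain complex with coefficients}

\begin{definition}
A \emph{coefficient system} on a dendroidal space $B$ is a functor $N\colon(\Omega/B)^\op\to\Sp$ or $M\colon\Omega/B\to\Sp$. It is \emph{discrete} if its values are abelian groups. It is \emph{cellular} if it inverts all morphisms lying over degeneracies in $\Omega$. It is \emph{natural} if it also inverts those lying over inner faces.
\end{definition}

The letter $N$ will denote a contravariant system and $M$ a covariant one. Systems are restricted along maps $X\to B$ without change of notation.

Let $X$ be a dendroidal set over $B$ and let $N$ and $M$ be discrete. We put
\[
\Ch^{un}_n(X;N)=\bigoplus_x\big(N(x)\otimes\ori(T)\big)_{G_x},\qquad
\Ch_{un}^n(X;M)=\prod_x\Hom\big(\ori(T),M(x)\big)^{G_x},
\]
where $x\in X_T$ runs through the isomorphism classes of dendrices with $|T|=n$, and the tensor product is that of abelian groups. Equivalently, these are a colimit and a limit of abelian groups over the groupoid of such dendrices. The differentials are
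\[
d[x,m\otimes\omega]=\sum_a[\partial_a^*x,\,N(\partial_a)m\otimes\epsilon_a\omega],\qquad
(d\varphi)_x=\sum_aM(\partial_a)\circ\varphi_{\partial_a^*x}\circ\epsilon_a .
\]
Each generator $[x,m\otimes\omega]$ lies in the image of a map $N(x)\otimes\Ch^{un}(\Omega[T])\to\Ch^{un}(X;N)$ which commutes with $d$. So $d^2=0$ follows from the case of constant coefficients, and dually for cochains.

Suppose that $N$ is cellular and that $x=\sigma^*y$ for an elementary degeneracy $\sigma$. All elementary faces of $x$ are degenerate, except possibly those given by the two sections of $\sigma$. These two have opposite signs \cite[Proposition 4.5]{BN15}, and both act on coefficients by $N(\sigma)^{-1}$. Hence the degenerate dendrices span a subcomplex. The quotient is the \emph{normalized complex} $\Ch_*(X;N)$. Dually, for cellular $M$ the cochains which vanish on degenerate dendrices form a subcomplex $\Ch^*(X;M)$.

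\begin{definition}
For discrete systems $N$ and $M$ and a normalization $\tilde X\to X$ we set
\[
H_n(X;N)=H_n\big(\Ch^{un}_*(\tilde X;N)\big),\qquad H^n(X;M)=H^n\big(\Ch_{un}^*(\tilde X;M)\big).
\]
\end{definition}

\begin{example}\label{examples}\leavevmode
\begin{enumerate}[(i)]
\item For constant systems these are the groups of \cite{BN15}.
\item On the nerve of a category, discrete natural systems are functors on the category of factorizations, and $\Ch^*_{un}$ is the complex of \cite{BW}. This explains our terminology.
\item Suppose that all vertices of all non-degenerate dendrices of $X$ have at least two inputs. For $k\geq2$ let $N_k(x)$ be the free abelian group on the bijections from $\{1,\dots,k\}$ to the leaves of $x$. A morphism of $\Omega/X$ cannot decrease the number of leaves, and it induces a bijection of leaves if it preserves their number. So $N_k$ is a natural system. Only inner faces contribute to the differential of $\Ch_*(X;N_k)$, and the inner edges of a tree correspond to its vertices other than the bottom one. Thus $\Ch_{*+2}(X;N_k)$ is, up to sign, the arity $k$ part of the complex of \cite[Section 2]{HoM}.
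\end{enumerate}
\end{example}

\section{The fibrewise spectrum and its homology}

\begin{definition}
For a map $X\to B$ of dendroidal spaces, let $\calK_B(X)\colon\Omega/B\to\Sp$ be the functor sending $b\colon\Omega[T]\to B$ to $\calK(X\times_B\Omega[T])$. For coefficient systems $N$ and $M$ on $B$ we define spectra
\[
C_\bullet(X;N)=N\otimes_{\Omega/B}\calK_B(X),\qquad C^\bullet(X;M)=\map\big(\calK_B(X),M\big).
\]
\end{definition}

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}[(i)]
\item The functor $\calK_B\colon\dS_{/B}\to\Fun(\Omega/B,\Sp)$ preserves colimits.
\item For maps $X\to B'\to B$, the canonical map exhibits $\calK_B(X)$ as the left Kan extension of $\calK_{B'}(X)$. The colimit of $\calK_B(X)$ is $\calK(X)$.
\item The functor $\calK_B$ inverts trivial fibrations of dendroidal sets over $B$, and degeneracies $\Omega[S]\to\Omega[T]$ over $B$.
\end{enumerate}
\end{lemma}

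\begin{proof}
Part (i) holds since pullback functors in $\dS$ preserve colimits. The comma category of $\Omega/X\to\Omega/B$ over $b$ is $\Omega/(X\times_B\Omega[T])$. Hence $\calK_B(X)$ is the left Kan extension of $\calK_X(X)$, and the latter has colimit $\calK(X)$. This gives (ii).

By (ii), we may assume in (iii) that $B$ is the target of the map. For trivial fibrations the claim follows because they are stable under pullback.

Now let $\sigma_eT\to T$ be the elementary degeneracy at an edge $e$, and let $Z\to\Omega[U]$ be its pullback along some $U\to T$. The edges of a tree $R$ lying over $e$ under a morphism $R\to T$ form a chain, and a lift to $\sigma_eT$ is a monotone map $\phi$ from this chain to $\{0<1\}$. If no edge of $U$ lies over $e$, then $Z=\Omega[U]$. Otherwise let $e_0<\dots<e_k$ be these edges. Let $Z_i\subseteq Z$ be defined by the conditions $\phi=0$ over $e_0,\dots,e_{i-1}$ and $\phi=1$ over $e_{i+1},\dots,e_k$. The $Z_i$ cover $Z$, and over $\Omega[U]$ we have
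\[
Z_i\cong\Omega[\sigma_{e_i}U],\qquad Z_i\cap(Z_0\cup\dots\cup Z_{i-1})\cong\Omega[U]\quad(i\geq 1).
\]
Since $\calK$ inverts degeneracies, $\calK(Z)\to\calK(\Omega[U])$ is an equivalence.
\end{proof}

By (ii), the spectra $C_\bullet(X;N)$ and $C^\bullet(X;M)$ only depend on the restrictions of $N$ and $M$ to $X$. For a constant system $E$ they are $E\otimes\calK(X)$ and $\map(\calK(X),E)$.

\begin{lemma}\label{cells}
Let $b\colon\Omega[T]\to B$ be a dendrex.
\begin{enumerate}[(i)]
\item Let $A\subseteq\Omega[T]$. Suppose that $N$ and $M$ invert $s^*b\to b$ for every $s\colon S\to T$ which does not lie in $A$. Then
\[
C_\bullet(\Omega[T],A;N)\simeq N(b)\otimes\calK(\Omega[T],A),\quad
C^\bullet(\Omega[T],A;M)\simeq\map\big(\calK(\Omega[T],A),M(b)\big).
\]
\item For cellular $N$ and $M$ there are equivalences
\[
C_\bullet(\Omega[T],\partial\Omega[T];N)\simeq N(b)\otimes\bS^T,\qquad
C^\bullet(\Omega[T],\partial\Omega[T];M)\simeq\map(\bS^T,M(b)),
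\]
natural in the coefficients and for isomorphisms of dendrices. Under them the connecting maps of $(\Omega[T],\partial\Omega[T],\Lambda^a[T])$ become $N(\partial_a)\otimes\delta_a$ and a shift of $\map(\delta_a,M(\partial_a))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $B=\Omega[T]$. Then $b$ is terminal, so there are maps $N(b)\to N$ and $M\to M(b)$ from and to constant systems. The functor $\calK_B(\Omega[T],A)$ vanishes on the sieve $\Omega/A$. It is therefore left Kan extended from the complementary full subcategory, on which the two maps are equivalences. This proves (i).

The morphisms outside $\partial\Omega[T]$ are the degeneracies, which gives the equivalences in (ii). The description of the connecting maps is clear for constant systems. It follows in general by naturality with respect to $N(b)\to N$ and $M\to M(b)$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a dendroidal set over $B$ and let $N$ and $M$ be discrete coefficient systems on $B$.
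\begin{enumerate}[(i)]
\item There are isomorphisms, natural in $X$ and in the coefficients,
\[
H_n(X;N)\cong\pi_nC_\bullet(X;N),\qquad H^n(X;M)\cong\pi_{-n}C^\bullet(X;M).
\]
\item Suppose that $N$ is cellular and that the order of $G_x$ acts invertibly on $N(x)$ for all non-degenerate $x$; the latter is automatic if $X$ is normal. Then $H_*(X;N)$ is computed by the normalized complex $\Ch_*(X;N)$ of $X$ itself. The same holds for $M$ and cohomology.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{basic} we may assume that $B=X$, and in (i) also that $X$ is normal.

(i) The functor $\calK_X(X)$ sends $x\in X_T$ to $\calK(\Omega[T])$, a sum of copies of $\bS$. So $\Z\otimes\calK_X(X)$ is the discrete functor $\kappa=\pi_0\calK_X(X)$. Since $N$ and $M$ are diagrams of $\Z$-modules on the ordinary category $\Omega/X$, we get
\[
\pi_nC_\bullet(X;N)=\mathrm{Tor}^{\Omega/X}_n(N,\kappa),\qquad\pi_{-n}C^\bullet(X;M)=\mathrm{Ext}^n_{\Omega/X}(\kappa,M).
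\]
Consider the complex of functors $R(x)=\Ch^{un}(\Omega[T])$. It is augmented over $\kappa$ by sending an edge to its class. The degenerate subcomplex of $\Ch^{un}(\Omega[T])$ is acyclic \cite[Lemma 4.6]{BN15}. So Lemma \ref{signs} shows that $R$ is a resolution of $\kappa$. Sort the morphisms $s\colon S\to T$ by the isomorphism class of $y=s^*x$. As $X$ is normal, this gives
\[
R_n=\bigoplus_y\Z[\Hom_{\Omega/X}(y,-)]\otimes\ori(S),
\]
where $y\in X_S$ runs through the isomorphism classes with $|S|=n$. So $R$ is a projective resolution. By the Yoneda lemma, tensoring it with $N$ gives $\Ch^{un}_*(X;N)$, and mapping it to $M$ gives $\Ch^*_{un}(X;M)$. All these identifications are natural.

(ii) Filter $C_\bullet(X;N)$ by the skeleta of $X$. By Lemmas \ref{skeleta} and \ref{cells} the $n$-th layer is
\[
\bigoplus_x\big(N(x)\otimes\bS^T\big)_{hG_x},
\]
summed over the non-degenerate $x$ with $n$ vertices. By the hypothesis and Lemma \ref{signs}, this is the group $\Ch_n(X;N)$ placed in degree $n$. Hence $\pi_*C_\bullet(X;N)$ is the homology of a complex with these terms.

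It remains to identify the differential on the summand of $x$. For $X=\Omega[T]$ this is Lemma \ref{cells}(ii). In general we use naturality for $x\colon\Omega[T]\to X$. If a face of $x$ is non-degenerate, its summand is sent to the corresponding summand for $X$. If it is degenerate, its summand is sent to zero, because that face factors through a lower skeleton. This gives the differential of $\Ch_*(X;N)$.

The argument for $M$ is dual. Here the $n$-th layer of the tower is concentrated in degree $-n$, so the homotopy groups of the tower stabilize in each degree.
\end{proof}

\begin{remark}
For an arbitrary system of spectra $N$, the connective covers of $N$ and part (i) give a spectral sequence $E^2_{p,q}=H_p(X;\pi_qN)\Rightarrow\pi_{p+q}C_\bullet(X;N)$.
\end{remark}

\section{Classification of homology theories}

A \emph{homology theory} over $B\in\dS$ is a colimit preserving functor $\dS_{/B}\to\Sp$. A \emph{cohomology theory} over $B$ is a limit preserving functor $(\dS_{/B})^\op\to\Sp$. By Lemma \ref{basic}, the functors $C_\bullet(-;N)$ and $C^\bullet(-;M)$ are such theories, and they invert degeneracies for all $N$ and $M$. We now prove the converse.

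\begin{thm}\label{classification}
Let $B$ be a dendroidal space.
\begin{enumerate}[(i)]
\item The functor $N\mapsto C_\bullet(-;N)$ is an equivalence from cellular contravariant systems to homology theories over $B$ which invert degeneracies. The functor $M\mapsto C^\bullet(-;M)$ is an equivalence from cellular covariant systems to cohomology theories over $B$ which invert degeneracies.
\item Let $b\colon\Omega[T]\to B$. The theory of a cellular system inverts $\Lambda^a[T]\to\Omega[T]$ if and only if the system inverts $\partial_a^*b\to b$.
\end{enumerate}
\end{thm}

We first rewrite (i). By restriction to dendrices, homology theories are the same as covariant functors on $\Omega/B$, and cohomology theories are the same as contravariant ones. For $X\in\dS_{/B}$ let $X_b$ be the fibre of $X_T\to B_T$ over $b$, and let $\bS[X]$ be the contravariant functor $b\mapsto\Sigma^\infty_+X_b$. Then $F(X)=\map(\bS[X],F)$ for every cohomology theory $F$. There is a unique adjunction
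\[
\Phi\colon\Fun((\Omega/B)^\op,\Sp)\rightleftarrows\Fun(\Omega/B,\Sp)\colon\Psi
\]
whose left adjoint satisfies $\Phi\circ\bS[-]=\calK_B$. The right adjoint is $\Psi M=C^\bullet(-;M)$. Moreover $\Phi N=C_\bullet(-;N)$. Indeed, both sides preserve colimits in $N$, and they agree on the objects $\bS[\Omega[T']]$ because $\calK(\Omega[T]\times_B\Omega[T'])$ is symmetric in the two dendrices.

Both $\Phi$ and $\Psi$ take values in cellular functors. So (i) says that they restrict to inverse equivalences between the subcategories of cellular functors.

\begin{proof}[Proof of Theorem \ref{classification}]
A theory inverts $\Lambda^a[T]\to\Omega[T]$ if and only if the connecting map of the triple $(\Omega[T],\partial\Omega[T],\Lambda^a[T])$ is an equivalence. So (ii) follows from Lemmas \ref{signs} and \ref{cells}. We prove (i) in two steps.

\emph{The case $B=\Omega[T]$.} Taking images is a reflection of $\Omega/B$ onto the finite poset $\mathcal F$ of faces of $T$, and its unit maps are degeneracies. So cellular functors are the same as functors on $\mathcal F$, and we regard $\Phi$ and $\Psi$ as an adjunction between $\Fun(\mathcal F^\op,\Sp)$ and $\Fun(\mathcal F,\Sp)$.

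For a face $U$, let $\Gamma_U\in\Fun(\mathcal F^\op,\Sp)$ have the value $\bS$ at $U$ and $0$ elsewhere. Let $h^U\in\Fun(\mathcal F,\Sp)$ be corepresented by $U$. It is constant with value $\bS$ on the faces containing $U$, and $0$ elsewhere. The value of $F\in\Fun(\mathcal F^\op,\Sp)$ on a subobject $A\subseteq\Omega[T]$ is its limit over the faces in $A$. Therefore $\map(\Gamma_U,F)=F(\Omega[U],\partial\Omega[U])$. Lemma \ref{cells}(ii) now gives
\begin{equation}\label{gen}
\map(\Gamma_U,\Psi M)\simeq\map(\bS^U,M(U)),\qquad\text{that is,}\qquad\Phi\Gamma_U\simeq\bS^U\otimes h^U .
\end{equation}
As $\mathcal F$ is finite, the $\Gamma_U$ are compact generators. So \eqref{gen} shows that $\Psi$ is conservative and preserves colimits. It remains to prove that each unit map $\Gamma_U\to\Psi\Phi\Gamma_U$ is an equivalence.

We claim that $\Psi h^U(W)=C^\bullet(\Omega[W];h^U)$ vanishes for all faces $W\neq U$. If $W$ does not contain $U$, then the coefficients vanish on $W$. If $U\subsetneq W$, let $A$ be the union of the faces of $W$ which do not contain $U$. The coefficients vanish on $A$, so Lemma \ref{cells}(i) gives
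\[
C^\bullet(\Omega[W];h^U)\simeq C^\bullet(\Omega[W],A;h^U)\simeq\map\big(\calK(\Omega[W],A),\bS\big).
\]
By Lemma \ref{signs}, $\calK(\Omega[W],A)$ is a finite spectrum with cellular chain complex $\Ch(\Omega[W])/\Ch(A)$. This complex is acyclic by Proposition \ref{acyclic}, which proves the claim.

Thus $\Gamma_U$ and $\Psi\Phi\Gamma_U$ are both concentrated at $U$, and we may test the unit map with $\map(\Gamma_U,-)$. The result is the map
\[
\map(\Gamma_U,\Gamma_U)\to\map(\Phi\Gamma_U,\Phi\Gamma_U).
\]
Both sides are equivalent to $\bS$, generated by the identity, which the map preserves. So it is an equivalence.

\emph{The general case.} Let $u\colon B'\to B$ be a map, and write $\Phi'$ and $\Psi'$ for the functors over $B'$. The identification $\calK_{B'}(X\times_BB')\simeq u^*\calK_B(X)$ extends to an equivalence $\Phi'u^*\simeq u^*\Phi$. Its mate $u_!\Phi'\to\Phi u_!$ is an equivalence by Lemma \ref{basic}(ii). Passing to right adjoints, its other mate $u^*\Psi\to\Psi'u^*$ is an equivalence as well. Consequently $u^*$ carries the unit and counit of $(\Phi,\Psi)$ to those of $(\Phi',\Psi')$. Now let $u$ run through the dendrices of $B$. The functors $u^*$ preserve cellular functors and are jointly conservative. By the first step, the unit and counit are equivalences on cellular functors.
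\end{proof}

\begin{remark}
Take $B=\ast$. By (ii), the theory of a cellular system inverts all horn inclusions exactly if the system inverts all morphisms of $\Omega$. Since $\Omega$ is weakly contractible \cite{ACM}, such a system is constant. So the setting of \eqref{BN} is the case of Theorem \ref{classification} in which every horn is inverted.
\end{remark}

\section{Homology of \texorpdfstring{$\infty$}{infinity}-operads}

Call a cohomology theory over $B$ \emph{Segal} if it inverts all inner horn inclusions over $B$. Equivalently, it inverts all maps $\Sc[T]\to\Omega[T]$ over $B$. To see this, apply Theorem \ref{CM}(iii) to the normal monomorphisms $A\to A'$ which are inverted for every map $A'\to B$.

Let $\gamma\colon\Omega/B\to\Tw(B)$ be the localization at the degeneracies and inner faces, so that natural systems are functors on $\Tw(B)$. For such descriptions of twisted arrow categories of operads compare \cite{Bur}.

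Recall that the spectrum objects in $\Op_{/Q}$ are the limit preserving functors $F\colon(\Op_{/Q})^\op\to\Sp$, and that the Quillen cohomology of $P\to Q$ with coefficients in $F$ is $\pi_{-*}F(P)$. An equivalence of the following kind, for a differently defined twisted arrow category and with a shift of degrees by one, is due to Hoang \cite{Hoa}. We do not use his result.

\begin{thm}\label{quillen}
Let $Y$ be an inner Kan dendroidal set and $Q=LY$. Restriction identifies natural systems on $Q$ with natural systems on $Y$, and $\Psi$ induces an equivalence
\[
\Fun(\Tw(Q),\Sp)\simeq\Sp(\Op_{/Q}).
\]
In particular, for a discrete natural system $M$ on $Y$ and a dendroidal set $X$ over $Y$, the groups $H^*(X;M)$ are the Quillen cohomology of $LX$ with coefficients in $\Psi M$.
\end{thm}

\begin{proof}
By Theorem \ref{classification}, covariant natural systems correspond to Segal theories which invert degeneracies. The map $\Sc[\sigma_eT]\to\Sc[T]$ is a pushout of $\Delta^1\to\eta$. So a Segal theory inverts degeneracies if and only if it inverts $\Delta^1\to\eta$ over every colour. By Theorem \ref{CM}(ii), a theory over $Q$ factors through $\Op_{/Q}$ if and only if it is Segal and inverts $J\to\eta$ over every colour. To obtain the equivalence, it therefore suffices to show that a Segal theory $F$ over $\eta$ inverts $\Delta^1\to J$.

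The restriction maps from $F(\Delta^2,\Delta^{01})$ to $F(\Delta^{12},\{1\})$ and to $F(\Delta^{02},\{0\})$ have a common section, induced by collapsing $\Delta^{01}$. The first is an equivalence since $F$ is Segal. Hence so is the second, which means that $F$ inverts $\Lambda^2_0\to\Delta^2$. So in each Segal space $\Omega^\infty\Sigma^kF(\Delta^\bullet)$ every morphism has a left inverse, and is therefore invertible. For a Segal space $W$, the map $\Map(J,W)\to W_1$ is an equivalence onto the invertible morphisms \cite[Theorem 6.2]{Rez}. Thus $F(J)\simeq F(\Delta^1)$.

Now let $M$ be a natural system on $Y$ and $F=C^\bullet(-;M)$. We show that $F$ inverts all operadic equivalences over $Y$. It inverts inner horn inclusions and trivial fibrations. Given a map $J\to Y$ and a simplex $(\dots,i,j)$ of $J$, consider the inclusions of initial segments
\[
(\dots,i)\to(\dots,i,j)\to(\dots,i,j,i)\to(\dots,i,j,i,j).
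\]
Each composite of two consecutive maps is a section of a degeneracy followed by an inner face. So $M$ inverts all three maps. The same applies to final segments. By Theorem \ref{classification}(ii), $F$ inverts all simplicial horn inclusions over $J$, and hence the anodyne map $\eta\to J$.

Let $X\to X'$ be an operadic equivalence over $Y$. Apply the small object argument for the inner horn inclusions and $\eta\to J$ twice, to get factorizations $X'\to X''\to Y$ and $X\to X'''\to X''$. The theory $F$ inverts the first map in each of them. By Theorem \ref{CM}(i), the map $X'''\to X''$ is a trivial fibration. So $F$ inverts $X\to X'$.

As $Y$ is fibrant, the localization of $\dSet_{/Y}$ at the operadic equivalences is $\Op_{/Q}$ \cite[Corollary 7.6.13]{Cis}. Hence $F$ descends to $\Op_{/Q}$. It takes coproducts and homotopy pushouts to limits, so it defines a spectrum object. Both $\Sp(\Op_{/Q})$ and the theories over $Y$ embed fully faithfully into $\Fun((\dSet_{/Y})^\op,\Sp)$, the latter by right Kan extension from $\Omega/Y$. Thus restriction identifies $\Sp(\Op_{/Q})$ with the Segal theories over $Y$ which invert degeneracies.

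Since $\Psi$ commutes with restriction, covariant natural systems on $Q$ and on $Y$ agree. Contravariant natural systems are the colimit preserving functors from covariant ones to $\Sp$, so they agree too. Discreteness is unaffected, because every dendrex of $Q$ is equivalent to one coming from $Y$. The last assertion follows from Theorem \ref{main}.
\end{proof}

Fix $Q\in\Op$. For $X\in\dS_{/Q}$ put $\calL(X)=\gamma_!\calK_Q(X)$. For natural systems we then have
\[
C_\bullet(X;N)=N\otimes_{\Tw(Q)}\calL(X),\qquad C^\bullet(X;M)=\map(\calL(X),M).
\]
By Theorem \ref{quillen}, $\calL(X)\simeq\calL(LX)$. Writing $h^x=\Sigma^\infty_+\Map_{\Tw(Q)}(x,-)$, Lemma \ref{cells} gives
\begin{equation}\label{freecell}
\calL(\Omega[T],\partial\Omega[T])\simeq\Sigma^{|T|}h^x\qquad\text{for }x\colon\Omega[T]\to Q.
\end{equation}

Let $f\colon P\to Q$ be a map in $\Op$. Let $\nu\colon\Omega[C]\to Q$ be a corolla, together with a lift of its edges to $P$. We write $F_\nu$ for the fibre over $\nu$ of the corresponding map of operation spaces. If $f$ is essentially surjective, then every object of $\Tw(Q)$ is equivalent to such a corolla.

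For a space $K$ let $\red K$ be the fibre of $\Sigma^\infty_+K\to\bS$, and let $C[K]$ be the pushout of $\partial\Omega[C]\leftarrow K\times\partial\Omega[C]\to K\times\Omega[C]$. Then $C[\ast]=\Omega[C]$, and $\calL(C[\ast],C[K])\simeq\Sigma^2\red K\otimes h^\nu$ by \eqref{freecell}. So the tautological map of pairs $(C[\ast],C[F_\nu])\to(Q,P)$ induces a \emph{Hurewicz map}
\[
\chi\colon\Sigma^2\red F_\nu\to\calL(Q,P)(\nu).
\]

\begin{thm}\label{hurewicz}
Let $f\colon P\to Q$ be essentially surjective and let $m\geq1$. Suppose that all $F_\nu$ are connected and that $\widetilde H_i(F_\nu)=0$ for $i<m$. Then $\calL(Q,P)$ is $(m+2)$-connective, and $\chi$ induces isomorphisms
\[
H_m(F_\nu)\cong\pi_{m+2}\calL(Q,P)(\nu).
\]
\end{thm}

\begin{proof}
Let $G$ be the fibre of $\bS[P]\to\bS[Q]$. Thus $G(x)=\red P_x$ and $\calL(Q,P)=\Sigma\gamma_!\Phi G$. The map $f$ is an equivalence on homotopy operads, so it is conservative. Hence $\Map_{/Q}(-,P)$ inverts $\Delta^1\to\eta$. It also inverts Segal core inclusions, and so it inverts all degeneracies. Therefore $G$ is cellular, and $G\simeq\Psi\Phi G$ by Theorem \ref{classification}.

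For any cohomology theory $E$ over $Q$ and $x\colon\Omega[T]\to Q$ put
\[
E^\vee(x)=\Sigma^{|T|}E(\Omega[T],\partial\Omega[T]).
\]
Connecting maps give maps $E^\vee(\partial_a^*x)\to E^\vee(x)$, natural in $E$. They are equivalences for inner faces if $E$ is Segal. By Lemma \ref{cells} we have $G^\vee(x)\simeq\Phi G(x)$, and the connecting maps of $G$ are the maps $\Phi G(\partial_a)$ up to sign.

\emph{Step 1: approximating $G$ by a Segal theory.} Let $c$ be a colour of $Q$. The map $P_\eta\to Q_\eta$ is bijective on $\pi_0$ and surjective on $\pi_1$, so $P_c$ is connected. Its loop space is $F_\nu$ for an identity operation $\nu$. A connected loop space with vanishing reduced homology below degree $m$ is $(m-1)$-connected. So $P_c$ is $m$-connected.

For $x\colon\Omega[T]\to Q$ let $x_e$ and $x_v$ be its edges and corollas. Let $G'(x)=\prod_eG(x_e)$, and let $G^0$ be the fibre of $G\to G'$. The theory $G'$ is $X\mapsto G(X_\eta\times\eta)$. It is Segal, since inner horn inclusions are bijective on edges. The Segal conditions for $P$ and $Q$ give a fibre sequence
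\[
\prod_vF_{x_v}\to P_x\to Z=\prod_eP_{x_e}.
\]
The space $Z$ is simply connected, and $\red Z\to G'(x)$ has a $(2m+2)$-connective fibre. By the Serre spectral sequence, the induced map $\red\prod_vF_{x_v}\to G^0(x)$ is therefore an isomorphism on $\pi_i$ for $i\leq m$. So $G^0$ is $m$-connective, and
\begin{equation}\label{bottom}
\pi_mG^0(x)\cong\bigoplus_vH_m(F_{x_v}),
\end{equation}
compatibly with restriction to the corollas. As $G^0$ vanishes on colours, this says that the theory given by the objectwise truncation $\tau_{\leq m}G^0$ is Segal. Put $A=\tau_{>m}G^0$ and let $E$ be the cofibre of $A\to G$. It is an extension of $G'$ by $\tau_{\leq m}G^0$, so it is Segal.

\emph{Step 2: the error term.} We claim that $A(\Omega[T],\partial\Omega[T])$ is $(m+2-|T|)$-connective. It is zero for $|T|=0$. For $|T|\geq1$, the spectrum $A(\partial\Omega[T])$ has a finite filtration whose layers are the relative terms of the proper faces. By induction it is $(m+3-|T|)$-connective. Since $A(\Omega[T])$ is $(m+1)$-connective, the claim follows. Thus $A^\vee$ is $(m+2)$-connective.

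\emph{Step 3: conclusion.} On a colour, $E^\vee(c)=G(c)$ is $(m+1)$-connective. On a corolla, $E^\vee(\nu)=\Sigma^{m+1}H_m(F_\nu)$. Since $E^\vee$ inverts inner faces, it is $(m+1)$-connective everywhere. By Step 2 the same is true of $G^\vee$, and $\pi_{m+1}G^\vee\cong\pi_{m+1}E^\vee$. Hence $\Phi G$ is $(m+1)$-connective, and $\pi_{m+1}\Phi G$ is a natural system.

The functor $\gamma_!$ preserves connectivity and satisfies $\gamma_!\gamma^*\simeq\mathrm{id}$. So $\gamma_!\Phi G$ is $(m+1)$-connective, and $\Phi G\to\gamma^*\gamma_!\Phi G$ is an isomorphism on $\pi_{m+1}$.

Finally, applying $\bS[-]$ to $(C[\ast],C[F_\nu])\to(Q,P)$ and desuspending gives a map $\red F_\nu\otimes\bS[\Omega[C],\partial\Omega[C]]\to G$. Its adjoint is the map $\red F_\nu\to G^0(\nu)$ of Step 1, induced by the inclusion of the fibre. So $\chi$ is the composite
\[
\Sigma^2\red F_\nu\to\Sigma^2G^0(\nu)=\Sigma G^\vee(\nu)\simeq\Sigma\Phi G(\nu)\to\calL(Q,P)(\nu).
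\]
Both arrows are isomorphisms on $\pi_{m+2}$, the first one by \eqref{bottom}.
\end{proof}

We say that a map has \emph{property $(\Pi)$} if it is essentially surjective and induces equivalences on the fundamental groupoids of all operation spaces. In this case all $F_\nu$ are connected and have abelian fundamental groups.

\begin{corollary}\label{whitehead}
Let $f\colon X\to Y$ be a map of dendroidal sets with $Y$ inner Kan. If $f$ is essentially surjective and all $F_\nu$ are connected, then the following are equivalent.
\begin{enumerate}[(i)]
\item $H_*(X;N)\to H_*(Y;N)$ is bijective for all discrete natural systems $N$ on $Y$.
\item $H^*(Y;M)\to H^*(X;M)$ is bijective for all discrete natural systems $M$ on $Y$.
\item $\calL(Y,X)=0$.
\item All spaces $F_\nu$ are acyclic.
\end{enumerate}
In particular, an arbitrary $f$ is an operadic equivalence if and only if it has property $(\Pi)$ and satisfies (i).
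\end{corollary}

\begin{proof}
By Theorem \ref{main}, (iii) implies (i) and (ii). Suppose that (iii) fails. As $\calL(Y,X)$ is connective, it has a lowest non-zero homotopy functor $M$, say in degree $k$. Then $\pi_{-k}\map(\calL(Y,X),M)=\Hom(M,M)\neq0$, so (ii) fails. Choose $x$ with $M(x)\neq0$ and put $N=\Z[\pi_0\Map_{\Tw(Q)}(-,x)]$. Then $\pi_k(N\otimes_{\Tw(Q)}\calL(Y,X))=M(x)$, so (i) fails. The equivalence of (iii) and (iv) follows from Theorem \ref{hurewicz} by induction on $m$. For the last sentence, note that an acyclic space with abelian fundamental group is contractible.
\end{proof}

\section{The dimension of an \texorpdfstring{$\infty$}{infinity}-operad}\label{sec:dim}

Let $Y$ be inner Kan and $Q=LY$. Let $\cd(Y)$ be the least $n\geq0$ such that $H^i(Y;M)=0$ for all $i>n$ and all discrete natural systems $M$. Let $\gd(Y)$ be the least $n\geq0$ such that there is an operadic equivalence $X\to Y$ with $X$ normal of dimension at most $n$. Both numbers may be infinite.

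We need a small model for $C[K]$. Let $T_k$ be the corolla $C$ with $k$ unary vertices added below its root. Let $C\langle\Delta^k\rangle$ be obtained from $\Omega[T_k]$ by collapsing the linear face $\Delta^k$ below $C$ to $\eta$. This cosimplicial object extends to a colimit preserving functor $K\mapsto C\langle K\rangle$ from simplicial sets to dendroidal sets under $\partial\Omega[C]$. Explicitly, $C\langle K\rangle_S$ consists of $\partial\Omega[C]_S$ and one copy of $K_j$ for every degeneracy $S\to C$ with $j+1$ edges over the root. So the functor takes monomorphisms to normal monomorphisms and raises dimensions by one.

The map $\Omega[C]\cup_\eta\Delta^k\to\Omega[T_k]$ is an operadic equivalence. Hence $C\langle\Delta^\bullet\rangle$ is a cosimplicial resolution of $\Omega[C]$ under $\partial\Omega[C]$. It follows that $LC\langle K\rangle\simeq LC[K]$. It also follows that the operation spaces of an inner Kan dendroidal set are the Kan complexes of maps out of $C\langle\Delta^\bullet\rangle$ with fixed restriction to $\partial\Omega[C]$.

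For normal $X$, let $X\subseteq\bar X$ be the inner Kan replacement obtained in countably many rounds, each of which attaches a filler to every inner horn.

\begin{lemma}\label{approx}
Let $X$ be normal and $n\geq2$.
\begin{enumerate}[(i)]
\item If $X\subseteq X'$ are normal with the same $n$-skeleton, then $X\to X'$ is essentially surjective and $(n-1)$-connected on all operation spaces.
\item If $\dim X\leq n$, then there is $X\subseteq X^+\subseteq\bar X$ such that $X\to X^+$ is an operadic equivalence, $\dim X^+\leq n$ and $\sk_{n-1}X^+=\sk_{n-1}\bar X$.
\end{enumerate}
\end{lemma}

\begin{proof}
A filler with $j$ vertices is attached along the $(j-1)$-skeleton, and it adds non-degenerate dendrices in dimensions $j-1$ and $j$ only. So $\sk_k\bar X$ only depends on $\sk_kX$, and it only involves fillers with $j\leq k+1$. In (i), it follows that the operation spaces of $\bar X$ and $\bar X'$ have the same $(n-1)$-skeleta. For (ii), use only the fillers with $j\leq n$.
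\end{proof}

Call a functor $\Tw(Q)\to\Sp$ \emph{free} if it is a direct sum of functors $h^x$.

\begin{lemma}\label{attach}
Let $X\to Y$ have property $(\Pi)$, with $X$ normal of dimension at most $n$. Suppose that $\calL(Y,X)$ is $k$-connective, where $3\leq k\leq n$. Let $\alpha\colon\Sigma^kE\to\calL(Y,X)$ be a map with $E$ free. Then there is a factorization $X\to X'\to Y$ such that $X'$ is normal of dimension at most $n$, the map $X'\to Y$ has property $(\Pi)$, and $\calL(Y,X')$ is the cofibre of $\alpha$.
\end{lemma}

\begin{proof}
By Theorem \ref{hurewicz} and induction, $\widetilde H_i(F_\nu)=0$ for $i<k-2$. As $\pi_1F_\nu$ is abelian, we get
\[
\pi_{k-2}F_\nu\cong H_{k-2}(F_\nu)\cong\pi_k\calL(Y,X)(\nu).
\]
So each component $\Sigma^kh^\nu\to\calL(Y,X)$ of $\alpha$ comes from an element of $\pi_{k-2}F_\nu$. Extend $X\to Y$ to $\bar X$. This element is represented by a $(k-1)$-simplex in an operation space of $Y$, together with a lift of its boundary to $\bar X$. Equivalently, it is represented by a map of pairs
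\[
\big(C\langle\Delta^{k-1}\rangle,\,C\langle\partial\Delta^{k-1}\rangle\big)\to(Y,\bar X).
\]
Since $C\langle\partial\Delta^{k-1}\rangle$ has dimension $k-1$, it lands in $X^+$. Let $X'$ be obtained by attaching all these copies of $C\langle\Delta^{k-1}\rangle$ to $X^+$. By the definition of $\chi$, the map $\calL(X',X^+)\to\calL(Y,X^+)$ is $\alpha$. Finally $X^+$ and $X'$ have the same $2$-skeleton. So $X\to X'$ is bijective on $\pi_0$ and surjective on $\pi_1$ of all operation spaces, and $X'\to Y$ inherits property $(\Pi)$.
\end{proof}

\begin{thm}\label{dimension}
For every inner Kan dendroidal set $Y$ we have
\[
\cd(Y)\leq\gd(Y)\leq\max(\cd(Y),4).
\]
\end{thm}

\begin{proof}
The first inequality follows from Theorems \ref{quillen} and \ref{main}(ii). Suppose that $n\geq4$ and $\cd(Y)\leq n$. Let $X=\sk_{n-1}\tilde Y$. The map $X\to Y$ has property $(\Pi)$ by Lemma \ref{approx}(i). By \eqref{freecell}, the functor $E_0=\Sigma^{-n}\calL(Y,X)$ is connective.

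For a discrete natural system $M$ and $i>n$, both $H^i(Y;M)$ and $H^{i-1}(X;M)$ vanish. So $\map(E_0,M)$ is concentrated in degree $0$. Using Postnikov towers, we see that $\map(E_0,M)$ is connective for every connective $M$. Choose a free $E$ and a map $E\to E_0$ which is surjective on $\pi_0$. Its fibre is connective, so it has a section. For the free functor $E'=E\oplus E\oplus\cdots$, the Eilenberg swindle gives $E_0\oplus E'\simeq E'$.

Apply Lemma \ref{attach} with $k=n-1$ to the zero map $\Sigma^{n-1}E'\to\calL(Y,X)$. We get $X'$ with $\calL(Y,X')\simeq\Sigma^n(E_0\oplus E')\simeq\Sigma^nE'$. Apply the lemma again, with $k=n$, to this equivalence. We get a normal $X''$ of dimension at most $n$ such that $X''\to Y$ has property $(\Pi)$ and $\calL(Y,X'')=0$. By Corollary \ref{whitehead} this map is an operadic equivalence.
\end{proof}

For spaces, the optimality of the corresponding bound is closely tied to the Eilenberg--Ganea conjecture, to which a counterexample has recently been announced \cite{OAI}. Our bound is optimal for a more elementary reason, and we do not use that work.

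Let $D$ be a triangulation of the presentation complex of $\langle a,b\mid a^5=b^3=(ab)^2\rangle$. It is an acyclic $2$-complex, and its fundamental group is the binary icosahedral group \cite[Example 2.38]{Hat}, a non-trivial subgroup of $SU(2)$. Let $\mathcal P$ be the poset of simplices of $D$, with a new least element $\hat0$ and a new greatest element $\hat1$.

\begin{proposition}\label{poset}
The nerve $Y$ of $\mathcal P$ satisfies $\cd(Y)\leq3$ and $\gd(Y)=4$.
\end{proposition}

\begin{proof}
Let $Y'\subset Y$ consist of the simplices which do not contain both $\hat0$ and $\hat1$. Then $\dim Y=4$ and $\dim Y'=3$. Let $M$ be a discrete natural system. In the relative normalized complex $\Ch^*(Y,Y';M)$ only inner faces contribute. Up to sign and a shift by two, it is the augmented cochain complex of the barycentric subdivision of $D$, with constant coefficients $M(\hat0<\hat1)$. So it is acyclic, and $\cd(Y)\leq3$.

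Suppose that $X\to Y$ is an operadic equivalence with $\dim X\leq3$. Then $X$ is a simplicial set and the map is a Joyal equivalence. We use the rigidification $\fC$ of \cite[Section 2.2.5]{HTT}, whose mapping spaces are colimits over necklaces of simplices \cite{DS}. For a convex subset $I\subseteq\mathcal P$ let $X_I$ and $Y_I$ be the parts lying over $I$. A necklace with both ends over $I$ lies over $I$. So $\fC[X_I]$ is a full simplicial subcategory of $\fC[X]$, and $X_I\to Y_I$ is a Joyal equivalence.

In particular we may collapse the fibres over $\hat0$ and $\hat1$, and so assume that each of them is a point. Let $X'$ be the preimage of $Y'$. It is the union of the parts over $\mathcal P\setminus\{\hat0\}$ and $\mathcal P\setminus\{\hat1\}$. By gluing, $X'\to Y'$ is a Joyal equivalence. The space $\fC[Y'](\hat0,\hat1)$ is the nerve of the poset of non-empty chains in $\mathcal P\setminus\{\hat0,\hat1\}$. Hence $Z'=\fC[X'](\hat0,\hat1)$ is homotopy equivalent to $D$, while $Z=\fC[X](\hat0,\hat1)$ is contractible.

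Every simplex of $X$ outside $X'$ runs from $\hat0$ to $\hat1$. Attaching such a $j$-simplex freely attaches a $(j-1)$-cube of morphisms from $\hat0$ to $\hat1$ along its boundary. No new composites arise, as only identities end in $\hat0$ or start in $\hat1$. So $Z$ is obtained from $Z'$ by attaching cells of dimension at most $2$.

After collapsing a forest we may assume that there are no new $0$-cells. Then $\pi_1Z$ is obtained from $\pi_1D$ by adding generators $t_i$ and relations $r_j$. Since $H_2(Z,Z')\cong H_1(D)=0$, the vectors of exponent sums of the $t_i$ in the $r_j$ are linearly independent.

By the theorem of Gerstenhaber and Rothaus \cite{GR}, a system of $l$ equations in $l$ unknowns over a compact connected Lie group has a solution in that group if its matrix of exponent sums is non-singular. So any finitely many of the equations $r_j=1$ can be solved in $SU(2)$: choose a non-singular maximal minor and set the other unknowns equal to $1$. By compactness of $\prod_iSU(2)$, all the equations can be solved simultaneously. Thus the inclusion $\pi_1D\subset SU(2)$ factors through $\pi_1Z=1$, a contradiction.
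\end{proof}

\begin{remark}
The inclusion $Y'\subset Y$ induces an equivalence of homotopy categories and satisfies the four conditions of Corollary \ref{whitehead}. It is not an operadic equivalence. So the hypothesis on fundamental groups in Theorem C cannot be dropped.
\end{remark}

The next example covers the cases $n=1,2$ of Theorem D. The Quillen cohomology of this monoid is also studied in \cite{HNP}.

\begin{example}
Let $Y$ be the nerve of the monoid $\{1,e\}$ with $e^2=e$. For a discrete natural system $M$ we have $\Ch^n(Y;M)=M(e)$ for $n\geq1$. Left and right multiplication by $e$ induce commuting idempotents $\lambda$ and $\rho$ on $M(e)$. The differential leaving degree $n$ is $\lambda+\rho-1$ for odd $n$ and $\pm(\lambda-\rho)$ for even $n$. The squares of these two operators add up to $1$. So the complex is exact in degrees at least $2$, and $\cd(Y)\leq1$.

If $X$ is a simplicial set of dimension at most $2$, then every functor from its homotopy category to the homotopy category of spaces lifts to the $\infty$-category of spaces. So $\gd(Y)\leq2$ would imply that every homotopy idempotent is coherent, and hence splits. This is false \cite{FH}. Thus $\gd(Y)\geq3$.
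\end{example}

\section{Acyclicity of intervals of faces}

It remains to prove the combinatorial statement used in Theorem \ref{classification}.

\begin{proposition}\label{acyclic}
Let $U$ be a proper face of a tree $T$, and let $A\subseteq\Omega[T]$ be the union of the faces which do not contain $U$. Then the complex $C=\Ch(\Omega[T])/\Ch(A)$ is acyclic.
\end{proposition}

\begin{proof}
Call a chain complex \emph{Boolean} if it has a basis indexed by the subsets of a non-empty finite set, such that $d[I]=\sum_{i\in I}\pm[I\setminus\{i\}]$. A Boolean complex is acyclic. Indeed, fix an element $i$. The subsets not containing $i$ span a subcomplex, and $d$ induces an isomorphism from the quotient to a shift of this subcomplex.

A \emph{subtree} of $T$ is a single edge, or a non-empty connected set of vertices together with all their edges. Write $\mathrm{Inn}(V)$ for the set of inner edges of a subtree $V$. The faces of $T$ correspond to the pairs $(V,I)$, where $V$ is a subtree and $I\subseteq\mathrm{Inn}(V)$ is the set of inner edges which are not contracted. The inner faces of $(V,I)$ are the pairs $(V,I\setminus\{e\})$. Its top and bottom faces have strictly smaller subtrees.

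Let $U=(V_0,I_0)$ and let $E$ be the set of edges of $U$. The complex $C$ has a basis given by the faces containing $U$. These are the pairs $(V,I)$ with
\[
V\supseteq V_0\qquad\text{and}\qquad I\supseteq E\cap\mathrm{Inn}(V).
\]
Those with $\mathrm{Inn}(V)\subseteq E$ span a subcomplex $C'$. Filter $C/C'$ by the number of vertices of $V$. The associated graded complex has one summand for each $V$, and this summand is Boolean on the non-empty set $\mathrm{Inn}(V)\setminus E$. So $C/C'$ is acyclic.

If $I_0\neq\mathrm{Inn}(V_0)$, then $C'=0$. Otherwise $U$ is the subtree $V_0$. Let $\mathcal N$ be the set of vertices outside $V_0$ which are incident to an edge of $V_0$. It is non-empty because $U\neq T$. The subtrees $V\supseteq V_0$ with $\mathrm{Inn}(V)\subseteq E$ are exactly those obtained by adding a subset of $\mathcal N$ to $V_0$. Removing one of the added vertices gives a top or bottom face, and no other elementary face of $V$ contains $U$. So $C'$ is Boolean on $\mathcal N$, and $C$ is acyclic.
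\end{proof}

\begin{thebibliography}{CM13}

\bibitem[Aok]{Aok} K. Aoki, \emph{Posets for which Verdier duality holds}, arXiv:2202.05312.

\bibitem[ACM]{ACM} D. Ara, D.-C. Cisinski and I. Moerdijk, \emph{The dendroidal category is a test category}, Math. Proc. Cambridge Philos. Soc. 167 (2019).

\bibitem[BN14]{BN14} M. Ba\v{s}i\'c and T. Nikolaus, \emph{Dendroidal sets as models for connective spectra}, J. K-Theory 14 (2014), 387--421.

\bibitem[BN15]{BN15} M. Ba\v{s}i\'c and T. Nikolaus, \emph{Homology of dendroidal sets}, arXiv:1509.00702.

\bibitem[BW]{BW} H.-J. Baues and G. Wirsching, \emph{Cohomology of small categories}, J. Pure Appl. Algebra 38 (1985), 187--211.

\bibitem[Cis]{Cis} D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[CM11]{CM11} D.-C. Cisinski and I. Moerdijk, \emph{Dendroidal sets as models for homotopy operads}, J. Topol. 4 (2011), 257--299.

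\bibitem[CM13]{CM13} D.-C. Cisinski and I. Moerdijk, \emph{Dendroidal Segal spaces and $\infty$-operads}, J. Topol. 6 (2013), 675--704.

\bibitem[Cur]{Cur} J. Curry, \emph{Dualities between cellular sheaves and cosheaves}, arXiv:1607.06942.

\bibitem[DS]{DS} D. Dugger and D. Spivak, \emph{Rigidification of quasi-categories}, Algebr. Geom. Topol. 11 (2011), 225--261.

\bibitem[FH]{FH} P. Freyd and A. Heller, \emph{Splitting homotopy idempotents II}, J. Pure Appl. Algebra 89 (1993), 93--106.

\bibitem[GR]{GR} M. Gerstenhaber and O. Rothaus, \emph{The solution of sets of equations in groups}, Proc. Nat. Acad. Sci. U.S.A. 48 (1962), 1531--1533.

\bibitem[GLW]{GLW} J. Guti\'errez, A. Lukacs and I. Weiss, \emph{Dold--Kan correspondence for dendroidal abelian groups}, arXiv:0909.3995.

\bibitem[HH]{HH} Y. Harpaz and T. Hoang, \emph{Deformation theory and cotangent complex of dg operads}, arXiv:2602.07353.

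\bibitem[HNP]{HNP} Y. Harpaz, J. Nuiten and M. Prasma, \emph{The abstract cotangent complex and Quillen cohomology of enriched categories}, J. Topol. 11 (2018), 752--798.

\bibitem[Hat]{Hat} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[HeM]{HeM} G. Heuts and I. Moerdijk, \emph{Simplicial and dendroidal homotopy theory}, Springer, 2022.

\bibitem[Hoa]{Hoa} T. Hoang, \emph{Quillen cohomology of enriched operads}, arXiv:2005.01198.

\bibitem[HoM]{HoM} E. Hoffbeck and I. Moerdijk, \emph{Homology of infinity-operads}, arXiv:2105.11943.

\bibitem[Lur]{HTT} J. Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[MW]{MW} I. Moerdijk and I. Weiss, \emph{Dendroidal sets}, Algebr. Geom. Topol. 7 (2007), 1441--1470.

\bibitem[Nik]{Nik} T. Nikolaus, \emph{Algebraic K-theory of $\infty$-operads}, J. K-Theory 14 (2014), 614--641.

\bibitem[Ope]{OAI} OpenAI, \emph{A finitely generated counterexample to the Eilenberg--Ganea conjecture}, preprint, 2026, \url{https://github.com/openai/math}.

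\bibitem[Rez]{Rez} C. Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001), 973--1007.

\bibitem[Wal]{Wal} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. 81 (1965), 56--69.

\end{thebibliography}

\end{document}
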